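\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}

\title{Kuznecov remainders for all submanifolds at once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a single typical metric improves the remainder in the Kuznecov sum formula for every submanifold of codimension at least two. In each conformal class of smooth metrics on a closed manifold, almost every metric gains a factor $\log\lambda$, up to a power of $\log\log\lambda$, on all of these submanifolds simultaneously. A Baire-generic metric gives a little-$o$ improvement on all of them. For hypersurfaces the corresponding statement fails for every metric. We also answer two questions of Kaloshin, Wyman and Xi, on conformal classes and on generic embeddings.
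\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge2$, and let $e_j$ be an orthonormal basis of $L^2(M)$ with $\Delta_ge_j=-\lambda_j^2e_j$. Throughout, a \emph{submanifold} is smooth, compact, embedded and without boundary. For a submanifold $\Sigma$ of codimension $k\ge1$, Zelditch \cite{Ze} proved the Kuznecov sum formula
\begin{equation}\label{eq:zelditch}
N_\Sigma(\lambda):=\sum_{\lambda_j\le\lambda}\Big|\int_\Sigma e_j\,dV_\Sigma\Big|^2=C_\Sigma\lambda^k+O(\lambda^{k-1}),
\end{equation}
where $C_\Sigma=(2\pi)^{-k}\vol(\Sigma)\vol(B^k)$. When $\Sigma$ is a point, this is the pointwise Weyl law.

The remainder is governed by the \emph{looping directions}. These are the unit conormals to $\Sigma$ whose geodesics are again conormal to $\Sigma$ at some positive time. The next theorem is due to Wyman and Xi \cite[Theorem 1.4]{WX}, with a refinement by Chang \cite{Ch}.

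\begin{theorem}\label{thm:known}
If the looping directions have measure zero in $SN^*\Sigma$, then $N_\Sigma(\lambda)=C_\Sigma\lambda^k+o(\lambda^{k-1})$.
\end{theorem}

Kaloshin, Wyman and Xi \cite{KWX} verified this hypothesis for a residual set of metrics which depends on $\Sigma$. They observe that the dependence cannot be removed altogether: for every metric, small distance spheres have an oscillating second term as large as the remainder in \eqref{eq:zelditch}. At the other extreme, Sogge and Zelditch \cite[Theorem 1.4]{SZ} showed that one residual set of metrics serves for all points of $M$. Points form a compact family of finite dimension. To our knowledge, no such result has been proved for the submanifolds of any positive dimension.

Neither of these theorems gives a rate. A gain of $\log\lambda$ is known in nonpositive curvature for the Weyl law \cite{Be}, and under dynamical hypotheses for Kuznecov sums \cite{CG1}. For typical $C^\nu$ metrics, Canzani and Galkowski \cite{CG2} gain $(\log\lambda)^{1/\Omega}$ in the Weyl law, where $\Omega\to\infty$ as $\nu\to\infty$.

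\subsection{Statement of results}

We prove that the obstruction found in \cite{KWX} exists only in codimension one. Fix a countable, possibly empty, collection of hypersurfaces of $M$. Call a submanifold \emph{admissible} if it has codimension at least two or belongs to this collection.

\begin{theorem}\label{thm:main}
There is a random function $w\in C^\infty(M)$, whose law has compact support in any prescribed neighborhood of $0$, with the following property. Let $g_0$ be any smooth metric on $M$. Almost surely, the metric $e^{2w}g_0$ satisfies
\begin{equation}\label{eq:main}
N_\Sigma(\lambda)=C_\Sigma\lambda^k+O\Big(\lambda^{k-1}\frac{(\log\log\lambda)^7}{\log\lambda}\Big)
\end{equation}
simultaneously for all admissible $\Sigma$.
\end{theorem}

The implied constant depends on the metric and on $\Sigma$, but the exceptional null set does not depend on $\Sigma$. The law of $w$ does not depend on $g_0$. Thus these metrics are prevalent, in the sense of \cite{HSY}, in every conformal class. In particular they are $C^\infty$ dense.

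\begin{corollary}
For these metrics and every admissible $\Sigma$,
\[
\int_\Sigma e_j\,dV_\Sigma=O\Big(\lambda_j^{\frac{k-1}2}\frac{(\log\log\lambda_j)^{7/2}}{(\log\lambda_j)^{1/2}}\Big).
\]
\end{corollary}

\begin{proof}
The square of the period is at most the jump of $N_\Sigma$ at $\lambda_j$, and the main term in \eqref{eq:main} is continuous.
\end{proof}

There is also a version for Baire category.

\begin{theorem}\label{thm:residual}
For a residual set of smooth metrics, every admissible $\Sigma$ has looping directions of measure zero, and hence $N_\Sigma(\lambda)=C_\Sigma\lambda^k+o(\lambda^{k-1})$. The same is true within each conformal class.
\end{theorem}

The last assertion answers the question about remainders in the first problem of \cite[Section 6]{KWX}. The second problem there asks whether, for a fixed bumpy metric, it is enough to move $\Sigma$. The answer is yes, under a weaker hypothesis.

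\begin{theorem}\label{thm:embed}
Suppose that the periodic orbits of the geodesic flow of $g$ have Liouville measure zero. Let $\Sigma$ be a closed manifold of dimension $n-k<n$. Then a residual set of embeddings of $\Sigma$ in $M$ satisfy $N_\Sigma(\lambda)=C_\Sigma\lambda^k+o(\lambda^{k-1})$.
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:residual} allow $\Sigma$ to be chosen after the metric, from an infinite-dimensional family which is not a countable union of compact sets. They are not formal consequences of a result for fixed $\Sigma$, whatever its rate. Indeed, they hold for each fixed hypersurface, and fail for all hypersurfaces together.

As in \cite{KWX}, two kinds of geodesics need separate arguments.
\begin{itemize}
\item \emph{Simple loops} do not come close to retracing themselves. If many of them return conormally, the flow carries one piece of the conormal bundle onto another to high order. Contact of order $J$ imposes about $J^{n-1}$ conditions, which a conformal perturbation varies independently. The jets of $\Sigma$ at the two ends supply only about $J^{\dim\Sigma}$ parameters. This count is the source of the threshold $k=2$.
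\item \emph{Almost closed geodesics} cross a perturbation many times, and the effects of the crossings can cancel, as an example in \cite[Section 3]{KWX} shows. We prove that complete cancellation is impossible when the perturbation is convex in the directions transverse to the geodesic. This replaces the bumpy metric theorem and any induction on the period, and it is why only a power of $\log\log\lambda$ is lost.
\end{itemize}

Several of the tools have precedents. Klingenberg and Takens \cite{KT} prescribe jets of Poincar\'e maps by perturbing the metric. Overdetermined conditions are used to exclude special submanifolds of generic manifolds in \cite{MW}. Random polynomial perturbations, and the separation of simple from almost periodic orbits, appear in \cite{KH,CG2}; see also \cite{DK} for random conformal factors. The passage from dynamics to the spectrum follows the usual scheme of \cite{SV,SZ,Wy,CG1}.

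\subsection{Structure of the paper}

Section \ref{sec:pert} constructs $w$ and computes its effect on geodesics. Section \ref{sec:closed} treats almost closed geodesics, and Section \ref{sec:simple} treats simple loops. Theorems \ref{thm:main} and \ref{thm:residual} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:embed} in Section \ref{sec:embed}. Section \ref{sec:further} lists what remains open.

\section{Geodesics and a random conformal perturbation}\label{sec:pert}

\subsection{The flow}

Fix a background metric $g_*$. Let $X$ be its unit cosphere bundle, regarded as the space of rays in $T^*M\setminus0$. Give $X$ a Riemannian distance $d$ invariant under $\rho\mapsto-\rho$, and put $\alpha_*=\xi\cdot dx$.

A metric $g$ determines the function $p=|\xi|_g$ on $X$ and the contact form $\alpha=\alpha_*/p$. Its Reeb flow $G^t$ is the unit speed geodesic flow. It preserves $\alpha$ and satisfies $G^t(-\rho)=-G^{-t}\rho$. We write $\gamma_\rho(t)$ for the base point of $G^t\rho$. The rays conormal to $\Sigma$ form a submanifold $\Lambda_\Sigma\subset X$ of dimension $n-1$, on which $\alpha$ vanishes. It does not depend on $g$.

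For an integer $R$, let $\mathcal G_R$ be the set of smooth metrics with $g\ge g_*/R$ and $\|g\|_{C^3}\le R$. Choose $\tau=\tau(R)\le1/(20R)$ so small that the following hold on $\mathcal G_R$:
\begin{itemize}
\item $20\tau$ is less than the convexity radius;
\item $d(G^s\rho,\rho)\ge c|s|$ for $|s|\le20\tau$;
\item the graphs of size $R$ defined in Section \ref{sec:simple} have no focal points within distance $5\tau$.
\end{itemize}

\subsection{The random function}

Put $J=4n^2$. Fix finitely many charts with image $(-3,3)^n$ whose cubes $[-\frac12,\frac12]^n$ cover $M$. Call $[-1,1]^n$ the \emph{core} of a chart. Let $\chi\ge0$ be smooth, supported in $[-2,2]^n$, and positive on $[-1,1]^n$.

For $j\ge j_0\ge3$ and $r=2^{-j}$, a \emph{cell of level $j$} is a cube $y+[-r,r]^n$ in one of the charts, with $y\in r\mathbb Z^n$ in the core. Its \emph{bumps} are the functions
\[
V(x)=\chi\Big(\frac{x-y}r\Big)\Big(\frac{x-y}r\Big)^\mu,\qquad|\mu|\le J.
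\]
For a bump of level $j$, put $\epsilon_V=j^{-j}$. Let the $\omega_V$ be independent and uniform in $[-1,1]$, and set
\[
w=\sum_V\epsilon_V\omega_VV .
\]
The supports at each level have bounded overlap, and $\sum_j j^{-j}2^{jm}<\infty$ for every $m$. So $w$ ranges over a compact subset of $C^\infty(M)$, which shrinks to $\{0\}$ as $j_0\to\infty$.

Until the end of Section \ref{sec:simple}, we fix $g_0$, and we fix $R$ so that all the metrics $g=e^{2w}g_0$ lie in $\mathcal G_R$. Constants may depend on $g_0$ and $R$, but not on $\omega$ or on the large integer $T$. By Gr\"onwall's inequality, for $|t|\le2T$ each derivative of order $m$ of $G^t\rho$ with respect to $t$, $\rho$ and the $\omega_V$ is $O(e^{C_mT})$.

We use the scales
\[
\delta_a=\delta_a(T)=\exp\big(-T(\log T)^a\big).
\]
All $o(1)$ terms refer to $T\to\infty$ and are uniform in the other data. If $j=O(T(\log T)^{a-2})$, then each of $e^{CT}$, $2^j$, $j^j$ and the number of bumps of level at most $j$ is bounded by $\delta_a^{-o(1)}$.

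\subsection{The effect of a bump}

Write $I^t_V(\rho)=\int_0^tV(\gamma_\rho(s))\,ds$.

\begin{lemma}\label{lem:variation}
Let $V\in C^\infty(M)$, let $G^t_s$ be the flow of $e^{2sV}g$, and put $Y=\partial_sG_s^t\rho|_{s=0}$. Then $\alpha(Y)=-I_V^t(\rho)$. If $V$ vanishes at $\gamma_\rho(0)$ and $\gamma_\rho(t)$, then
\[
d\alpha(Y,DG^tv)=dI_V^t(v)\qquad\text{for all }v\in T_\rho X.
\]
\end{lemma}

\begin{proof}
Lift the flow to the Hamilton flow of $p_s=e^{-sV}|\xi|_g$. Hamilton's equations and Euler's identity give $\frac d{dt}(\xi\cdot\partial_sx)=\partial_sp_s=-Vp_s$. Since $p_s$ is conserved, the first formula follows.

Let $Z$ be the vector field $(DG^t)^{-1}Y$. Differentiating $(G_s^t)^*(e^{sV}\alpha)=e^{sV}\alpha$ gives $\mathcal L_Z\alpha=(V-V\circ G^t)\alpha$. Now use Cartan's formula and $\alpha(Z)=-I_V^t$.
\end{proof}

Let $s_0\in[2\tau,3\tau]$, and take a cell containing $\gamma_\rho(s_0)$, with $r$ small. Let $\mathcal V$ be the span of its bumps, normed by the coefficients. After a rigid motion of the chart, $\gamma_\rho(s_0)=0$ and $\gamma_\rho'(s_0)$ points along the first axis. Label a nearby geodesic by $(a,b)\in\R^{n-1}\times\R^{n-1}$ if it passes through $(0,a)$ in the direction $(1,b)$. For $V\in\mathcal V$, define $h_V$ by
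\[
I_V^{4\tau}=r\,h_V(a/r,b).
\]

\begin{lemma}\label{lem:xray}
The $C^3$ norm of $h_V$ on a fixed neighborhood of $0$ is $O(|V|)$. Moreover:
\begin{enumerate}
\item Some $V\in\mathcal V$ of bounded norm has $|dh_V(0)|\ge1$.
\item Some $V\in\mathcal V$ of bounded norm has $dh_V(0)=0$ and $D^2h_V(0)\ge I$.
\item Let $\iota$ map a neighborhood of $z_0\in\R^{n-1}$ into $X$, with bounded derivatives and $\iota(z_0)=\rho$. Suppose the differential of $(s,z)\mapsto\gamma_{\iota(z)}(s)$ at $(s_0,z_0)$ has bounded inverse. Then the map taking $V\in\mathcal V$ to the $J$-jet of $I_V^{4\tau}\circ\iota$ at $z_0$ has a right inverse of norm $O(1/r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Dilate the coordinates by $1/r$ and call them $(\sigma,y)\in\R\times\R^{n-1}$. Then $V=\tilde\chi Q$, where $Q$ is an arbitrary polynomial of degree at most $J$ and $\tilde\chi(0)>0$. As $r\to0$, the rescaled metric becomes smoothly close to a constant one. Hence $h_V$ becomes smoothly close to
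\[
\|(1,b)\|\int(\tilde\chi Q)(\sigma,a+\sigma b)\,d\sigma,
\]
where $\|\cdot\|$ is the constant metric. The possible cutoffs and constant metrics form a compact family.

Put $m(\sigma)=\|(1,0)\|\tilde\chi(\sigma,0)$. For $Q=(a'+\sigma b')\cdot y$, the limiting differential at $0$ is $\int m(\sigma)(a'+\sigma b')\cdot(a+\sigma b)\,d\sigma$. This pairing of $(a',b')$ with $(a,b)$ is nondegenerate. So $V\mapsto dh_V(0)$ has a bounded right inverse, which gives (1).

For $Q=|y|^2$, the limit is $\int m(\sigma)|a+\sigma b|^2d\sigma$ plus terms of third order. This quadratic form is positive definite. Correcting $Q$ by $o(1)$ times polynomials of the previous kind gives (2).

For (3), put $z=z_0+ru$. In the variable $u$, the label $(a/r,b)$ is $(Lu,0)+O(r)$ in $C^J$, where $L$ has bounded inverse. For $Q=Q(y)$, the limit is $Q(Lu)$ times a fixed positive function of $u$. These products have arbitrary $J$-jets. Passing from derivatives in $u$ to derivatives in $z$ can only decrease the norm of the right inverse.
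\end{proof}

Call a pair $(\rho,t)$ \emph{$\beta$-simple} if
\[
d(G^s\rho,\rho)\ge\beta\qquad\text{for }\tau\le s\le t-\tau.
\]
Call $\rho$ \emph{separated from} $\rho'$ if $d(\pm G^s\rho',\rho)\ge e^{-3T}$ for $|s|\le2T$. From now on $L$ denotes a sufficiently large constant.

\begin{lemma}\label{lem:place}
Let $(\rho,t)$ be $\beta$-simple, with $4\tau\le t\le T+1$ and $\beta\le e^{-LT}$. Suppose $\rho$ is separated from each of a bounded number of points $\rho'$. For large $T$, there is $s_0\in[2\tau,3\tau]$ such that $\gamma_\rho(s_0)$ has distance at least $\beta/T^2$ from $\gamma_\rho([4\tau,t])$ and from each $\gamma_{\rho'}([0,T+2])$.
\end{lemma}

\begin{proof}
Let $s'\in[2\tau,3\tau]$ and $s\in[4\tau,t]$. Simplicity gives $d(G^s\rho,G^{s'}\rho)\ge c\beta$. The flow for time $(s-s')/2$ takes $-G^s\rho$ and $G^{s'}\rho$ to opposite covectors, so $d(-G^s\rho,G^{s'}\rho)\ge e^{-CT}\ge\beta$. Separation gives the same bounds for the geodesics $\gamma_{\rho'}$.

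Cut the curves to be avoided into $O(T)$ segments of length at most $\tau$. Suppose $\gamma_\rho(s_1)$ and $\gamma_\rho(s_2)$ lie within $\eta=\beta/T^2$ of one segment, with $s_1,s_2\in[2\tau,3\tau]$. A short geodesic is determined by its endpoints, so the two directions agree up to sign with error $O(\eta/|s_1-s_2|)$. Hence $|s_1-s_2|=O(T^{-2})$. The excluded values of $s_0$ therefore have total length $O(1/T)$.
\end{proof}

\section{Few conormal geodesics are almost closed}\label{sec:closed}

Call $\rho$ \emph{$\delta$-periodic} if $d(G^t\rho,\rho)\le\delta$ for some $t\in[\tau,T]$. In this section $\delta=\delta_3$. We first show that an almost closed geodesic has a return which is sensitive to a single bump, however often the geodesic winds around.

\begin{lemma}\label{lem:convex}
Let $\rho$ be $2\delta$-periodic and separated from each of a bounded number of points $\rho'$. For large $T$, there are $t\in[\tau,T+1]$ and a bump $V$ of level $O(T\log T)$ with the following properties. The support of $V$ has distance at least $\delta^{1/100}$ from $\gamma_\rho([-\tau,\tau])$ and from each $\gamma_{\rho'}([0,T+2])$. Furthermore, one of the following holds:
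\begin{enumerate}
\item[(I)] $d(G^t\rho,\rho)\le\delta^{1/4}$ and $|dI_V^t(\rho)|\ge\delta^{1/100}$;
\item[(II)] $d(G^t\rho,\rho)\le2\delta$ and $|dI_V^t(\rho)|\ge\delta^{3/10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a gap between scales.} Put $r_i=e^{-iLT}$. Let $t_i$ be the first time in $[\tau,T]$ at which $d(G^t\rho,\rho)\le r_i$. These times exist for $1\le i\le C\log T$, and they are nondecreasing. For $i\ge2$,
\[
d(G^{t_{i+1}-t_i}\rho,\rho)\le2e^{CT}r_i\le r_{i-1}.
\]
So either $t_{i+1}-t_i<\tau$ or $t_{i+1}\ge t_i+t_{i-1}$. The second alternative forces exponential growth, so the first occurs for some $i=O(\log T)$. Fix such an $i$ and put $t_*=t_{i+1}$. Then $(\rho,t_*)$ is $r_i$-simple, $t_*\ge20\tau$, and $d(G^{t_*}\rho,\rho)\le r_{i+1}$.

Apply Lemma \ref{lem:place} to $(\rho,t_*)$. Take a cell containing $\gamma_\rho(s_0)$ with $r$ comparable to $r_ie^{-T}$. Its level is $O(T\log T)$, and its bumps have the required supports.

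\emph{Step 2: the return map.} Let $\Gamma\subset X$ be a small hypersurface through $\rho$, uniformly transverse to the flow. Use the labels $(a,b)$ as coordinates on it. Let $\mathcal P$ be the return map to $\Gamma$ with return time close to $t_*$, and put
\[
\rho_m=\mathcal P^m\rho,\qquad d_*=d(\rho_1,\rho)\le Cr_{i+1}.
\]
Since $L$ is large, each factor $e^{CT}$ below satisfies
\begin{equation}\label{eq:gap}
e^{CT}d_*/r=o(1).
\end{equation}
Up to time $T+1$, the iterates $\mathcal P^m$ are defined on a ball containing $\rho$ and $\rho_1$, with $C^2$ norms at most $e^{CT}$. In particular $d(\rho_m,\rho)\le e^{CT}d_*$. Between consecutive returns, the geodesic stays within $o(r)$ of $\gamma_\rho([0,t_*])$.

If $d_*\le\delta^{1/4}$, let $t$ be the return time of $\rho$. Then $I_V^t=I_V^{4\tau}$ near $\rho$, and Lemma \ref{lem:xray}(1) gives (I). Assume from now on that $d_*>\delta^{1/4}$.

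Let $t\in[\tau,T]$ satisfy $d(G^t\rho,\rho)\le2\delta$. Write $G^t\rho=G^s\rho_m$, where $\rho_m$ is the last of the above returns before time $t$. Then $d(G^s\rho,\rho)\le2\delta+e^{CT}d_*<r_i$, so $s\notin[\tau,t_*-\tau]$. Thus $t$ lies within $2\tau$ of the time of some return $\rho_N$. It then lies within $O(\delta)$ of that time, so $N\ge1$ and $d(\rho_N,\rho)=O(\delta)$. Near $\rho$ on $\Gamma$,
\begin{equation}\label{eq:passes}
I_V^t=\sum_{m=0}^{N-1}I_V^{4\tau}\circ\mathcal P^m.
\end{equation}

\emph{Step 3: convexity.} Take $V\in\mathcal V$ from Lemma \ref{lem:xray}(2), and write $h=h_V$. Let $q_m$ be the rescaled label $(a/r,b)$ of $\rho_m$, and put
\[
\ell=\max_{m<N}|q_{m+1}-q_m|\ge cd_*.
\]
We have $q_0=0$ and $|q_m|\le N\ell=o(1)$, by \eqref{eq:gap}. So $D^2h\ge I/2$ on a ball containing all the $q_m$. It follows that
\[
dh(q_m)(q_{m+1}-q_m)\le h(q_{m+1})-h(q_m)-\tfrac14|q_{m+1}-q_m|^2.
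\]
The sum of the differences of $h$ telescopes to $h(q_N)-h(0)=O(\delta^2/r^2)=o(\ell^2)$. Therefore
\[
\sum_{m<N}dh(q_m)(q_{m+1}-q_m)\le-\ell^2/5.
\]

Now differentiate \eqref{eq:passes} in the direction $v=\rho_1-\rho$. Taylor's formula gives
\[
D\mathcal P^m(\rho)v=\rho_{m+1}-\rho_m+O(e^{CT}d_*^2).
\]
Also $|dh(q_m)|\le CN\ell$, because $dh(0)=0$. Hence, using \eqref{eq:gap} again,
\[
r^{-1}dI_V^t(v)\le-\ell^2/5+O\big(N^2\ell\,e^{CT}d_*^2/r\big)\le-\ell^2/6.
\]
Thus $|dI_V^t(\rho)|\ge crd_*\ge\delta^{1/4+o(1)}$. By linearity, one of the bumps of the cell satisfies (II).
\end{proof}

\begin{proposition}\label{prop:periodic}
Almost surely, the following holds for every admissible $\Sigma$ and all large $T$: the $\delta_3$-periodic points of $\Lambda_\Sigma$ have measure $O_\Sigma(e^{-T})$.
\end{proposition}

\begin{proof}
Let $\Theta$ and $Z$ be closed manifolds, with $\dim Z\ge1$, and give $Z$ a smooth probability measure. Let $\iota_\theta:Z\to X$, $\theta\in\Theta$, be a smooth family of embeddings with $\iota_\theta^*\alpha_*=0$. We claim that almost surely, for all large $T$ and all $\theta$, the set of $z$ for which $\iota_\theta(z)$ is $\delta$-periodic has measure at most $e^{-T}$.

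This suffices. For $k\ge2$, apply the claim to the family of all great circles in the fibers of $X$. The fibers of $\Lambda_\Sigma\to\Sigma$ are great spheres of dimension $k-1\ge1$, and their measure is an average of the measures on great circles. For each prescribed hypersurface, take $Z=\Lambda_\Sigma$ and let $\Theta$ be a point.

Put $K=20\dim\Theta+20$, and fix points $\rho^1,\dots,\rho^K\in X$. We first prove
\begin{equation}\label{eq:multi}
\mathbb P\big(\text{the $\rho^a$ are $2\delta$-periodic and mutually separated}\big)\le\delta^{K/10-o(1)}.
\end{equation}
Apply Lemma \ref{lem:convex} to each $\rho^a$. Record which alternative holds, the bump $V_a$, and an interval of length $\tau/2$ from a fixed grid which contains $t$. There are $\delta^{-o(1)}$ possible records. For a given record, let $\mathcal E$ be the closed set of $\omega$ for which the conclusions of the lemma hold. The $V_a$ are distinct, since $\supp V_a$ meets the geodesic of $\rho^a$ and avoids the others.

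Put $(\eta_a,\sigma_a)=(\delta^{1/4},\delta^{1/10})$ in case (I), and $(\eta_a,\sigma_a)=(2\delta,\delta^{1/3})$ in case (II). Suppose $\omega,\omega'\in\mathcal E$ differ only in the coordinates $\omega_{V_a}$, by amounts $s_a$ with $|s_a|\le\sigma_a$. The geodesics of $\rho^a$ for $\omega$ and $\omega'$ stay within $\delta^{1/10-o(1)}$ of each other. So that geodesic is affected only by the change in $\omega_{V_a}$.

Let $t$ be the time attached to $\rho^a$ and $\omega$. Change $\omega_{V_a}$ by $s$, flow $\rho^a$ for time $t$, and project along the flow to a transversal through $\rho^a$. Call the result $y(s)$. The flow does not depend on $s$ near the orbit segment $G^{[-\tau,\tau]}\rho^a$. Both $\omega$ and $\omega'$ have a return in the recorded interval, so $y(0)$ and $y(s_a)$ lie within $O(\eta_a)$ of $\rho^a$. The second formula of Lemma \ref{lem:variation} is unchanged if a multiple of the Reeb field is added to $Y$. It therefore gives
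\[
|y'(0)|\ge\delta^{o(1)}|dI^t_{V_a}(\rho^a)|,\qquad\text{while}\qquad|y''|\le\delta^{-o(1)}.
\]
In both cases the linear term dominates for $|s|\le\sigma_a$. We obtain $|s_a|\le\delta^{6/25-o(1)}$ in case (I), and $|s_a|\le\delta^{7/10-o(1)}$ in case (II). In either case $|s_a|\le\sigma_a\delta^{1/10}$.

Now fix all other coordinates, and divide $[-1,1]^K$ into boxes with sides $\sigma_a$. The set $\mathcal E$ occupies a proportion $O(\delta^{K/10})$ of each box. This proves \eqref{eq:multi}.

Next fix $\theta$, and let $S$ be the set of $z$ for which $\iota_\theta(z)$ is $2\delta$-periodic. The flow is uniformly transverse to $\ker\alpha$, and $\iota_\theta(Z)$ is tangent to $\ker\alpha$. So the points of $Z$ within $e^{-3T}$ of a short orbit segment form a set of diameter $O(e^{-3T})$. Those not separated from a given point thus have measure $O(Te^{-3T})$. If $|S|\ge e^{-T}$, then at least half of $S^K$ consists of mutually separated tuples. Fubini's theorem and \eqref{eq:multi} give
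\[
\mathbb P(|S|\ge e^{-T})\le2e^{KT}\delta^{K/10-o(1)}.
\]

Finally, take a $\delta^2$-net in $\Theta$. If $\iota_\theta(z)$ is $\delta$-periodic, then $\iota_{\theta'}(z)$ is $2\delta$-periodic for the nearest point $\theta'$ of the net. The claim therefore fails at a given $T$ with probability at most $\delta^{2-o(1)}$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Simple loops have finite order of contact}\label{sec:simple}

After permuting and reflecting the coordinates of a chart, a submanifold of codimension $k$ is locally a graph
\[
x''=\phi(x'),\qquad(x',x'')\in\R^{n-k}\times\R^k.
\]
We parametrize its conormal rays locally by $z=(x',\zeta)\in\R^{n-1}$. Here $\iota_\phi(z)$ is the ray over $(x',\phi(x'))$ spanned by $(-D\phi^{\mathsf T}\xi'',\xi'')$, with $\xi''=(1,\zeta)$.

On $X$, define
\[
\nu_\phi=\big(x''-\phi(x'),\ \xi'+D\phi^{\mathsf T}\xi''\big)\in\R^n,\qquad f_\phi=\xi''\cdot(x''-\phi(x')).
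\]
The components of $\nu_\phi$ are defining functions for the conormal rays. Differentiating $f_\phi$ gives
\begin{equation}\label{eq:df}
df_\phi=p\,\alpha+\nu_\phi\cdot\vartheta,\qquad\vartheta=(d\xi'',-dx').
\end{equation}
Neither $\iota_\phi$, $\nu_\phi$ nor $f_\phi$ depends on $g$.

A \emph{graph of size $R$} is one with $k\ge2$ for which $\phi$ is a polynomial of degree at most $J+1$, with coefficients bounded by $R$. A \emph{configuration of size $R$} consists of two such graphs $\phi_0,\phi_1$, a point $z_0$ with $|z_0|\le R$, and a time $t\ge1/R$. We require that $\rho=\iota_{\phi_0}(z_0)$ and $G^t\rho$ lie over the cores of the respective charts.

For a prescribed hypersurface, we use instead a fixed finite list of smooth graphs covering it. We confine $\rho$ and $G^t\rho$ to fixed compact parts of their domains, whose interiors still cover it, and take $R$ larger than the $C^2$ norms of these graphs. Such hypersurfaces are treated one at a time.

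Given a configuration, put
\[
E(z)=\nu_{\phi_1}\big(G^t\iota_{\phi_0}(z)\big),\qquad\|E\|_J=\max_{|\mu|\le J}|\partial^\mu E(z_0)|.
\]
This norm depends only on the $(J+1)$-jets of $\phi_0$ and $\phi_1$ at the two ends of the geodesic. A loop of any submanifold $\Sigma$ of codimension at least two therefore gives a configuration, on replacing its graphs by Taylor polynomials. The size of this configuration is bounded in terms of $\Sigma$.

\begin{proposition}\label{prop:jets}
Almost surely, the following holds for all large $T$. Every configuration of size $R$ for which $t\le T$ and $(\rho,t)$ is $\delta_3$-simple satisfies $\|E\|_J\ge\delta_5$.
\end{proposition}

\begin{proof}
The $J$-jets of a function of $n-1$ variables form a space of dimension $A=\binom{J+n-1}{n-1}$. Put $B=\binom{J+n-1}{n-2}$, so that
\[
A=\frac{J+1}{n-1}B\ge4nB.
\]
A polynomial of degree $J+1$ in at most $n-2$ variables has at most $B$ coefficients. Apart from finitely many discrete choices, a configuration is thus described by $D$ real parameters, where
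\begin{equation}\label{eq:count}
D\le n+2nB<A.
\end{equation}
For a prescribed hypersurface the only parameters are $z_0$ and $t$, and \eqref{eq:count} still holds.

Put $\eta=\delta_5$, and take an $\eta$-net of the parameters. It has $O(T\eta^{-D})$ points. If the conclusion fails at $T$, then for some point of the net, $(\rho,t)$ is $\delta_3/2$-simple and $\|E\|_J\le\eta^{1-o(1)}$. We bound the probability of this event for a fixed point of the net.

Let $F(z)=f_{\phi_1}(G^t\iota_{\phi_0}(z))$, and let $\Phi(\omega)\in\R^A$ be the $J$-jet of $F$ at $z_0$. On the event in question, $|\Phi|\le\eta^{1-o(1)}$.

Lemma \ref{lem:place} gives a cell with $r$ comparable to $\delta_3e^{-T}$, whose bumps are crossed by $\gamma_\rho([0,t])$ only during $[0,4\tau]$. Its level is $O(T(\log T)^3)$. For its bumps, $I_V^t=I_V^{4\tau}$ near $\rho$. By \eqref{eq:df} and Lemma \ref{lem:variation},
\[
\frac{\partial F}{\partial\omega_V}=-\epsilon_V\,\big(p\circ G^t\circ\iota_{\phi_0}\big)\,\big(I_V^{4\tau}\circ\iota_{\phi_0}\big)+E\cdot\vartheta\big(\partial_{\omega_V}G^t\iota_{\phi_0}\big).
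\]
The $J$-jet of the last term is at most $\eta^{1-o(1)}$. Multiplication by $p\circ G^t\circ\iota_{\phi_0}$ is an automorphism of the space of jets, with inverse bounded by $e^{CT}$. Since $\gamma_\rho(s_0)$ is not a focal point, Lemma \ref{lem:xray}(3) applies.

It follows that the differential of $\Phi$ in the variables of this cell has a right inverse of norm at most $\eta^{-o(1)}$. By the Cauchy--Binet formula, one of its $A\times A$ submatrices has an inverse of norm at most $\eta^{-o(1)}$.

There are $\eta^{-o(1)}$ possible choices for the corresponding $A$ bumps. Fix one choice, and fix all other coordinates of $\omega$. Divide $[-1,1]^A$ into cubes of side $\eta^{1/(2A)}$. The second derivatives of $\Phi$ are at most $\eta^{-o(1)}$. So on a cube containing a point where the submatrix has the stated inverse,
\[
|\Phi(\omega)-\Phi(\omega')|\ge\eta^{o(1)}|\omega-\omega'|.
\]
The part of that cube where $|\Phi|\le\eta^{1-o(1)}$ has diameter at most $\eta^{1-o(1)}$. Summing over cubes and choices bounds the probability by $\eta^{A-1/2-o(1)}$.

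By \eqref{eq:count}, the sum over the net is at most $\eta^{1/2-o(1)}$. This is summable in $T$.
\end{proof}

The time is fixed in Proposition \ref{prop:jets}, whereas the return time varies from loop to loop. The next lemma accounts for this. Suppose $G^t\iota_{\phi_0}(z_0)$ is close to the conormal rays of $\phi_1$, with $t\le T$. By \eqref{eq:df}, the derivative of $f_{\phi_1}$ along the flow is bounded below there. So the equation $f_{\phi_1}(G^t\iota_{\phi_0}(z))=0$ has a locally unique smooth solution $t=t(z)$. Put
\[
\tilde G(z)=G^{t(z)}\iota_{\phi_0}(z),\qquad\tilde E=\nu_{\phi_1}\circ\tilde G.
\]
The derivatives of these functions up to order $J+2$ are $O(e^{CT})$.

\begin{lemma}\label{lem:time}
If $E$ is formed with the time $t(z_0)$, then $\|E\|_J\le Ce^{CT}\|\tilde E\|_J$.
\end{lemma}

\begin{proof}
The flow preserves $\alpha$, and $\iota_{\phi_0}^*\alpha=0$. Hence $\tilde G^*\alpha=dt$. Pulling back \eqref{eq:df} gives
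\[
(p\circ\tilde G)\,dt=-\tilde E\cdot\tilde G^*\vartheta.
\]
So the $J$-jet of $t(z)-t(z_0)$ at $z_0$ is $O(e^{CT}\|\tilde E\|_J)$. Finally, $E-\tilde E$ is the product of $t(z)-t(z_0)$ and a function whose derivatives are $O(e^{CT})$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:residual}}\label{sec:proof}

\subsection{The residual set}

Only Section \ref{sec:simple} is needed here, because a loop is always simple up to its first return.

\begin{proof}[Proof of Theorem \ref{thm:residual}]
Let $\mathcal F_{R,m}$ be the set of $g\in\mathcal G_R$ admitting a configuration of size $R$ for which $t\le R$, the pair $(\rho,t)$ is $1/m$-simple, and $\|E\|_J=0$. Define similar sets for each prescribed hypersurface. These sets are closed, by compactness of the parameters.

Suppose one of them contained a neighborhood of some $g_0$ in its conformal class. For large $j_0$ it would then contain every $e^{2w}g_0$, contradicting Proposition \ref{prop:jets}. So each is nowhere dense in every conformal class, and hence also in the space of all metrics.

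Let $g$ lie in none of these countably many sets. Suppose the looping directions of an admissible $\Sigma$ have positive measure. Each has a first return time. By countable additivity, one of the local functions $t(z)$ above equals the first return time on a set of positive measure. On this set $\tilde E=0$. Choose a density point $z_0$ belonging to the set. All derivatives of $\tilde E$ vanish there, so $\|E\|_J=0$ by Lemma \ref{lem:time}.

Since $t(z_0)$ is the first return time of $\rho$ to $\Lambda_\Sigma$, we have $G^s\rho\ne\rho$ for $0<s<t(z_0)$. Thus $g\in\mathcal F_{R,m}$ for some $R$ and $m$, a contradiction. The asymptotic formula now follows from Theorem \ref{thm:known}.
\end{proof}

\subsection{The measure of the almost looping directions}

Write $\Lambda=\Lambda_\Sigma$. For $t_0>0$, put
\[
\mathcal L(\delta)=\{\rho\in\Lambda:\ d(G^t\rho,\Lambda)\le\delta\text{ for some }t_0\le|t|\le T\}.
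\]

\begin{proposition}\label{prop:dynamics}
Almost surely, $|\mathcal L(\delta_6)|=O(e^{-T})$ as $T\to\infty$, for every admissible $\Sigma$ and every $t_0>0$.
\end{proposition}

\begin{proof}
Take $\omega$ for which Propositions \ref{prop:periodic} and \ref{prop:jets} hold for all large $R$. Given $\Sigma$ and $t_0$, fix a large $R$. We use both propositions with $T+1$ in place of $T$. By the first, we may discard the $\delta_3$-periodic points. For the remaining points, every $(\rho,t)$ with $t\le T+1$ is $\delta_3$-simple. By the symmetry $\rho\mapsto-\rho$, we may assume $t>0$.

Put $\delta=\delta_6$. Cover $\Lambda$ with bounded overlap by coordinate balls of radius $s=\delta^{1/(J+1)}$. Cover $[t_0,T]$ by $O(T)$ intervals of small fixed length. For one ball $B$ and one interval, let $S\subset B$ be the set of remaining points which come within $\delta$ of $\Lambda$ during that interval.

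Suppose $z_0\in S$. Since $e^{CT}s=o(1)$, a single function $t(z)$ is defined on all of $B$, and $|\tilde E|=O(\delta)$ on $S$. Proposition \ref{prop:jets} and Lemma \ref{lem:time} give $\|\tilde E\|_J\ge\delta^{o(1)}$. Hence the Taylor polynomial $Q$ of degree $J$ at $z_0$ of some component of $\tilde E$ satisfies
\[
\sup_B|Q|\ge s^J\delta^{o(1)},\qquad\sup_S|Q|\le C\delta+e^{CT}s^{J+1}\le s^{J+1}\delta^{-o(1)}.
\]
The Remez inequality \cite{BG} states that $\sup_B|Q|\le C(|B|/|S|)^J\sup_S|Q|$. It follows that $|S|\le s^{1/J}\delta^{-o(1)}|B|$. The sum over balls and intervals is $O(\delta^c)$ for some $c>0$, which is $O(e^{-T})$.
\end{proof}

\subsection{From loops to the spectrum}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a metric as in Proposition \ref{prop:dynamics} and an admissible $\Sigma$, and let $t_0$ be small. Take
\[
T=\big\lfloor\log\lambda/(\log\log\lambda)^7\big\rfloor,\qquad\delta=\delta_6(T),
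\]
so that $\delta=\lambda^{-o(1)}$. Let $v$ be the measure $dV_\Sigma$, regarded as a distribution on $M$. Put $P=\sqrt{-\Delta_g}$, $U(t)=e^{-itP}$ and $W(t)=\langle U(t)v,v\rangle$. Thus $W$ is the Fourier transform of $dN_\Sigma$.

Let $\psi$ have uniformly bounded derivatives and be supported in an interval of length one inside $\{t_0\le|t|\le T\}$. We claim that
\begin{equation}\label{eq:decay}
\int\psi(t)e^{it\mu}W(t)\,dt=O(\lambda^{k-1}e^{-T/2}),\qquad\lambda/2\le\mu\le2\lambda.
\end{equation}

Choose $b\in C^\infty(X;[0,1])$ equal to $1$ within distance $\delta^2$ of $\mathcal L(\delta/2)$, supported within distance $2\delta^2$ of it, and with $\|b\|_{C^m}=O(\delta^{-2m})$. Then $\Lambda\cap\supp b\subset\mathcal L(\delta)$. Let $B$ be the pseudodifferential operator of order zero with symbol $b$, in a fixed quantization taking $1$ to the identity. We split the first argument of $W$ as $v=Bv+(I-B)v$.

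For the first part we use the short time estimate of \cite{Wy}, also recorded in \cite[Section 3]{Ch}:
\[
\sum_{\mu\le\lambda_j\le\mu+1}|\langle Bv,e_j\rangle|^2\le C(1+\mu)^{k-1}\int_\Lambda|b|^2+C\|b\|_{C^m}^2(1+\mu)^{k-2}.
\]
Here $m$ and $C$ are independent of $b$. This dependence on $b$ holds because the estimate comes from stationary phase applied to $\langle U(t)Bv,Bv\rangle$ near $t=0$, with a phase independent of $b$. For $\mu$ comparable to $\lambda$, the right side is $O(\lambda^{k-1}e^{-T})$ by Proposition \ref{prop:dynamics}. Expand in eigenfunctions, and use the rapid decay of $\hat\psi$, the Cauchy--Schwarz inequality and \eqref{eq:zelditch}. The first part then contributes $O(\lambda^{k-1}e^{-T/2})$.

In the second part we may insert a smooth cutoff to the frequencies $\lambda/4\le P\le4\lambda$, with error $O(\lambda^{-\infty})$. We use the semiclassical calculus with $h=1/\lambda$ and symbols in $S_{1/4}$ \cite{Zw}. This class contains cutoffs at the scale $\delta^3$.

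As $v$ is conormal to $\Sigma$, the frequency-localized part of $(I-B)v$ is microlocalized to the set $K$ of rays in $\supp(1-b)$ within $\delta^3$ of $\Lambda$. Apply Egorov's theorem for bounded times $O(T)$ times in succession, with cutoffs at this scale. The errors are $O(h^\infty)$, and they add by unitarity. So at time $t$ the solution is microlocalized within $e^{CT}\delta^3$ of $G^tK$.

A point of $\Lambda$ nearest to a point of $K$ lies outside $\mathcal L(\delta/2)$. Hence, for $t_0\le|t|\le T$, that neighborhood of $G^tK$ has distance at least $\delta/4$ from $\Lambda$. The pairing with $v$ is therefore $O(h^\infty)$. This proves \eqref{eq:decay}.

It remains to run the Tauberian argument. Write $\varphi_T(\mu)=T\varphi(T\mu)$. First let $\varphi\ge0$ be Schwartz and positive on $[-1,1]$, with $\hat\varphi$ supported in $[-1,1]$. In the formula
\[
dN_\Sigma*\varphi_T(\mu)=\frac1{2\pi}\int\hat\varphi(t/T)e^{it\mu}W(t)\,dt,
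\]
a smooth piece near $t=0$ is $O(\lambda^{k-1})$ by \eqref{eq:zelditch}. The rest is $O(Te^{-T/2}\lambda^{k-1})$ by \eqref{eq:decay}. Thus
\begin{equation}\label{eq:window}
N_\Sigma(\mu+1/T)-N_\Sigma(\mu-1/T)=O(\lambda^{k-1}/T),\qquad\lambda/2\le\mu\le2\lambda.
\end{equation}

Next let $\varphi$ be real, even and Schwartz, with $\hat\varphi$ supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. By \eqref{eq:window} and rapid decay, $N_\Sigma-N_\Sigma*\varphi_T=O(\lambda^{k-1}/T)$ at $\lambda$. By \eqref{eq:decay},
\[
N_\Sigma*(\varphi_T-\varphi_{2t_0})(\lambda)=\int\frac{\hat\varphi(t/T)-\hat\varphi(t/2t_0)}{2\pi it}e^{it\lambda}W(t)\,dt=O(Te^{-T/2}\lambda^{k-1}).
\]
Finally, \cite[Proposition 2.1]{WX} states that, for small $t_0$,
\[
N_\Sigma*\varphi_{2t_0}(\lambda)=C_\Sigma\lambda^k+c+O(\lambda^{k-2}\log\lambda)
\]
with a constant $c$. Together these give $N_\Sigma(\lambda)=C_\Sigma\lambda^k+c+O(\lambda^{k-1}/T)$. If $k\ge2$, the constant is absorbed in the remainder. If $k=1$, an expansion $C_\Sigma\lambda+c+o(1)$ forces $c=0$, by \cite[Theorem 1.2]{Ch}.
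\end{proof}

\section{Proof of Theorem \ref{thm:embed}}\label{sec:embed}

The measure of the set of conormals which loop at some time in $[1/R,R]$ is an upper semicontinuous function of the embedding. So the embeddings whose looping directions have measure zero form a $G_\delta$ set. By Theorem \ref{thm:known}, it suffices to approximate a given $\Sigma\subset M$ by such embeddings.

Embed $M$ in $\R^N$, and let $\Pi$ be the nearest point projection. For a small polynomial map $s:\R^N\to\R^N$ of degree at most three, $\kappa_s=\Pi\circ(\mathrm{id}+s)$ is a diffeomorphism of $M$. A variation $\dot s$ determines the vector field $Y=(\partial_{\dot s}\kappa_s)\circ\kappa_s^{-1}$. By Hermite interpolation, the $1$-jets of $Y$ at any two distinct points can be prescribed arbitrarily.

For $\rho\in\Lambda_\Sigma$, let $\Psi(s,\rho)\in\Lambda_{\kappa_s\Sigma}$ be its image under the lift of $\kappa_s$. Then $\Psi$ is a submersion to $X$. Hence $\Psi(s,\rho)$ is nonperiodic for almost every $(s,\rho)$. The form $\Psi^*\alpha$ vanishes on variations of $\rho$. On $\dot s$ it takes the value $H_Y\circ\Psi$, where $H_Y(x,\xi)=\xi(Y(x))/|\xi|_g$.

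Suppose $\Psi(s,\rho)$ is a looping direction of $\kappa_s\Sigma$ for a set of $(s,\rho)$ of positive measure. The flow is nowhere tangent to $\Lambda_{\kappa_s\Sigma}$. So there are locally defined smooth functions $t(s,\rho)>0$ and $\rho_1(s,\rho)\in\Lambda_\Sigma$ for which
\[
G^{t(s,\rho)}\Psi(s,\rho)=\Psi(s,\rho_1(s,\rho))
\]
on a set of positive measure. At a nonperiodic density point, this identity holds to infinite order. Pulling back $\alpha$ gives, to infinite order,
\[
\partial_\rho t=0,\qquad\partial_{\dot s}t=H_Y(\Psi(s,\rho_1))-H_Y(\Psi(s,\rho)).
\]
Equality of mixed partial derivatives now yields
\begin{equation}\label{eq:mixed}
dH_Y(v)=dH_Y(DG^tv)
\end{equation}
for all such $Y$ and all $v$ tangent to $\Lambda_{\kappa_s\Sigma}$ at the initial covector.

Let $(x_0,\xi_0)$ and $(x_1,\xi_1)$ be the initial and final unit covectors of this loop. If $x_0\ne x_1$, take $Y$ with zero $1$-jet at $x_1$ and arbitrary $1$-jet at $x_0$. Then \eqref{eq:mixed} forces $v=0$ for every $v$, which is impossible.

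If $x_0=x_1$, use normal coordinates there, and write $v=(\dot x_0,\dot\xi_0)$ and $DG^tv=(\dot x_1,\dot\xi_1)$. Then $\dot\xi_i\perp\xi_i$, and \eqref{eq:mixed} says that
\[
\dot\xi_0=\dot\xi_1,\qquad\xi_0\otimes\dot x_0=\xi_1\otimes\dot x_1.
\]
We have $\xi_1\ne\xi_0$ because the orbit is not periodic. We have $\xi_1\ne-\xi_0$ because a geodesic cannot reverse itself. Hence $\dot x_0=0$, and $\dot\xi_0$ is orthogonal to two independent covectors. The vectors $v$ then span at most $n-2$ dimensions, whereas $\dim\Lambda_\Sigma=n-1$.

So the looping set has measure zero. By Fubini's theorem, $\kappa_s\Sigma$ has looping directions of measure zero for almost every small $s$. \qed

\section{Further problems and open questions}\label{sec:further}

\begin{enumerate}
\item \textbf{The rate.} The gain in Theorem \ref{thm:main} is less than one full logarithm, and we have not tried to optimize the exponent $7$. We do not know whether a smooth metric can typically gain more than $\log\lambda$ on all submanifolds of codimension at least two at once. Our argument linearizes the flow, so it is confined to logarithmic times.

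\item \textbf{Restriction norms.} One may ask for simultaneous generic improvements of the bounds on $\|e_j\|_{L^2(\Sigma)}$ in high codimension. The conormal bundle would have to be replaced by all covectors based on $\Sigma$, and a different count of jets would be needed.

\item \textbf{Geometric families of hypersurfaces.} Proposition \ref{prop:jets} uses the codimension only through \eqref{eq:count}. The $J$-jets of minimal hypersurfaces also depend on only $O(J^{n-2})$ parameters, but that family moves with the metric. Does a generic metric improve the remainder on all of its closed minimal hypersurfaces?
\end{enumerate}

\begin{thebibliography}{KWX}

\bibitem[Be]{Be} P. B\'erard, \emph{On the wave equation on a compact Riemannian manifold without conjugate points}, Math. Z. 155 (1977).

\bibitem[BG]{BG} Yu. Brudnyi and M. Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR-Izv. 7 (1973).

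\bibitem[CG1]{CG1} Y. Canzani and J. Galkowski, \emph{Weyl remainders: an application of geodesic beams}, Invent. Math. 232 (2023).

\bibitem[CG2]{CG2} Y. Canzani and J. Galkowski, \emph{Logarithmic improvements in the Weyl law and exponential bounds on the number of closed geodesics are predominant}, arXiv:2204.11921.

\bibitem[Ch]{Ch} M. Chang, \emph{Refinements to the Kuznetsov formula for Laplace--Beltrami operators}, arXiv:2607.14261.

\bibitem[DK]{DK} K. Drach and V. Kaloshin, \emph{Prevalence of sparsity for negatively curved metrics}, arXiv:2610.12351.

\bibitem[HSY]{HSY} B. Hunt, T. Sauer and J. Yorke, \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. 27 (1992).

\bibitem[KH]{KH} V. Kaloshin and B. Hunt, \emph{Stretched exponential estimates on growth of the number of periodic points for prevalent diffeomorphisms I}, Ann. of Math. 165 (2007).

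\bibitem[KWX]{KWX} V. Kaloshin, E. Wyman and Y. Xi, \emph{Kuznecov remainders and generic metrics}, arXiv:2507.06887.

\bibitem[KT]{KT} W. Klingenberg and F. Takens, \emph{Generic properties of geodesic flows}, Math. Ann. 197 (1972).

\bibitem[MW]{MW} T. Murphy and F. Wilhelm, \emph{Random manifolds have no totally geodesic submanifolds}, Michigan Math. J. 68 (2019).

\bibitem[SV]{SV} Yu. Safarov and D. Vassiliev, \emph{The asymptotic distribution of eigenvalues of partial differential operators}, Amer. Math. Soc., 1997.

\bibitem[SZ]{SZ} C. Sogge and S. Zelditch, \emph{Riemannian manifolds with maximal eigenfunction growth}, Duke Math. J. 114 (2002).

\bibitem[Wy]{Wy} E. Wyman, \emph{Looping directions and integrals of eigenfunctions over submanifolds}, J. Geom. Anal. 29 (2019).

\bibitem[WX]{WX} E. Wyman and Y. Xi, \emph{A two term Kuznecov sum formula}, Comm. Math. Phys. 401 (2023); arXiv:2204.13525.

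\bibitem[Ze]{Ze} S. Zelditch, \emph{Kuznecov sum formulae and Szeg\H{o} limit formulae on manifolds}, Comm. Partial Differential Equations 17 (1992).

\bibitem[Zw]{Zw} M. Zworski, \emph{Semiclassical analysis}, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
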